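# Dynamic Spectral Vertex Sparsifiers from Random Walk Excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the results of Durfee, Gao, Goranci and Peng on maintaining approximate Schur complements under edge insertions, edge deletions and terminal additions. This includes both of their applications.

(1) A dynamic Laplacian solver for unweighted graphs of bounded degree. The shorter argument also improves the time per operation from $\tilde O(n^{11/12}\epsilon^{-5})$ to $\tilde O(n^{5/6}\epsilon^{-4})$.

(2) Dynamic all-pairs effective resistances, in $\tilde O(m^{3/4}\epsilon^{-4})$ time per operation on unweighted graphs and $\tilde O(n^{5/6}\epsilon^{-6})$ on weighted graphs.

For unweighted graphs, we space terminals evenly along an Euler tour, run random walks from these terminals only, and cut the walks wherever a new terminal appears. All pieces get the same weight. The solver subtracts one stored vector, after which the whole demand lies on the terminals.

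## 1 Introduction

A spectral vertex sparsifier replaces a graph $G$ by a small graph on a set $T$ of terminals with nearly the same electrical behavior between them. The exact object of this kind is the Schur complement $\mathrm{SC}(G,T)$. Durfee, Gao, Goranci and Peng [DGGP19] showed that it can be maintained approximately in any dynamic graph, provided the data structure may choose some of the terminals.

We reprove their three main statements. Graphs are undirected and may have parallel edges. Guarantees hold with high probability against an oblivious adversary.

**Lemma 1.1.** *Let $\epsilon,\beta\in(0,1)$, let $G$ be an unweighted graph with at most $m$ edges, and let $T'$ be a set of $O(\beta m)$ vertices. There is a data structure that supports $O(\beta m)$ operations of the following kinds:*

- *Insert$(u,v)$ and Delete$(u,v)$, which add or remove an edge;*
- *AddTerminal$(u)$, which puts $u$ into $T'$.*

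*It maintains a set $T\supseteq T'$ of size $O(\beta m)$ and a graph $\tilde H$ with $\tilde O(\beta m\epsilon^{-2})$ edges such that $L_{\tilde H}\approx_\epsilon \mathrm{SC}(G,T)$. Its expected total time is $\tilde O(m\beta^{-2}\epsilon^{-4})$. Once this is charged to initialization, each operation takes $\tilde O(1)$ amortized time.*

The first application is to a system $Lx=b$ in which both sides change.

**Theorem 1.2.** *Let $G$ be an unweighted $n$-vertex graph whose degrees stay bounded, and let $b$ stay in the range of its Laplacian $L$. The following operations can be supported in $\tilde O(n^{5/6}\epsilon^{-4})$ expected amortized time:*

- *Insert$(u,v)$ and Delete$(u,v)$;*
- *Change, which overwrites two entries of $b$;*
- *Solve, which returns any $O(1)$ requested entries of a vector $\tilde x$ with $\|\tilde x-L^\dagger b\|_L\le\epsilon\|L^\dagger b\|_L$;*
- *Energy, which returns $b^\top L^\dagger b$ within a factor $1\pm\epsilon$.*

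The solver of [DGGP19] takes $\tilde O(n^{11/12}\epsilon^{-5})$ time. There, as here, $\tilde x$ may differ from one query to the next. The second application concerns resistances.

**Theorem 1.3.** *In an unweighted graph with at most $m$ edges, insertions, deletions and $(1\pm\epsilon)$-approximate effective resistance queries between arbitrary vertices can be supported in $\tilde O(m^{3/4}\epsilon^{-4})$ expected amortized time.*

We also recover the weighted versions of Lemma 1.1 and Theorem 1.3. The table shows what the new proofs remove.

| Step | In [DGGP19] | Here |
|---|---|---|
| Walks are short | Random terminals and the Barnes–Feige theorem [BF96] | Cauchy–Schwarz along an Euler tour |
| Sampling is unbiased | A series expansion over walks [DPPR17], and two-sided walks reweighted by length | Equal weights, and uniqueness of harmonic extensions |
| Dense demands | A second data structure for the projected demand, with initialization, load and stability lemmas | One stored vector and Lemma 5.1 |
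| Edge weights | Matrix powering and approximate convolution, to sample the resistance of a walk | Splitting at the lightest edge, so this resistance is never needed |

We use three outside results: a static Laplacian solver, a dynamic *edge* sparsifier, and the matrix Chernoff bound. All three are also black boxes in [DGGP19], and none concerns Schur complements.

### 1.1 Related Works

**Dynamic Schur Complements.** We keep the framework of [DGGP19]: updates reduce to terminal additions, changes to the walks are charged to their generation, and the sampled graph is passed to an edge sparsifier. Their sampling scheme is reused in [CGHPS20, GLP21, BGJ+22]. Chen et al. [CGHPS20] apply it recursively to maintain resistances in $n^{2/3+o(1)}\epsilon^{-O(1)}$ time. This is still the best bound for general graphs according to [PSYZ26], and we do not improve it. Van den Brand et al. [BGJ+22] speed up the weighted case by estimating walk resistances with Morris counters. Our weighted construction is slower than theirs but needs no such estimate.

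**Dense Demands.** Making the largest entries of $b$ terminals is an idea of [DGGP19]. The closest precedent for our solver is [BGJ+22], which precomputes a solution of the full system and recovers projected demands from it through an approximate Schur complement. That error bound involves the initial data as well as the current data, whereas Theorem 1.2 needs error relative to the current solution alone. We obtain this by precomputing a solution that is *grounded* at the terminals. Axiotis, Mądry and Vladu [AMV21] also split off and bound a grounded component, but they still analyze the drift of a stored projection. Solving for a residual is the usual step of iterative refinement.

**Random Walks.** It is classical that a walk observed only on $T$ is a walk on the Schur complement; see [Sch18]. Lemma 4.2 is a form of Kac's formula [Kac47]. Lemma 4.1 uses a Poincaré inequality proved along paths, as in [DS91], and cutting a tour into equal blocks is in the spirit of Frederickson's tree partitions [Fre85]. We prove the forms we need.

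**Organization.** Section 2 collects standard facts and Section 3 outlines the argument. Section 4 proves Lemma 1.1, Theorem 1.3 and their weighted versions. Section 5 proves Theorem 1.2 and does not use the weighted case.

## 2 Preliminaries

Let $n$ and $m$ bound the numbers of vertices and edges, and put $N=m+n$. The notation $\tilde O$ hides powers of $\log N$. High probability means $1-N^{-c}$ for any desired constant $c$, so we may take union bounds over polynomially many operations. Arithmetic operations have unit cost. We assume $\beta\ge1/m$. We also assume $\epsilon\ge 1/m$, since otherwise Gaussian elimination after every operation meets the bounds.

Loops are ignored. We write $d(v)$ for the weighted degree, $D$ for the diagonal degree matrix and $L=D-A$ for the Laplacian. Let $\chi_{st}=\mathbf 1_s-\mathbf 1_t$ and $B_{st}=\chi_{st}\chi_{st}^\top$, and put $\|f\|_M^2=f^\top Mf$. The relation $M\approx_\delta S$ means $(1-\delta)S\preceq M\preceq(1+\delta)S$. A random walk chooses each edge with probability proportional to its weight.

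**Schur Complement.** Suppose $T$ meets every component; components that it misses are disregarded. With $F=V\setminus T$, define
$$S=\mathrm{SC}(G,T)=L_{TT}-L_{TF}L_{FF}^{-1}L_{FT}.$$
Call $h$ *harmonic off $T$* if $(Lh)_F=0$. Every vector on $T$ has a unique such extension. Its value at $v$ is the expected value at the first terminal reached by a walk from $v$. For $s,t\in T$, let $p(s,t)$ be the probability that a walk from $s$ makes its next visit to $T$ at $t$.

**Fact 2.1.**

- (a) *If $h$ is harmonic off $T$, then $(Lh)_T=Sh_T$ and $\|h\|_L=\|h_T\|_S$.*
- (b) *Every $f\in\mathbb R^V$ satisfies $\|f_T\|_S\le\|f\|_L$.*
- (c) *Adding or removing an edge inside $T$ changes $S$ by the Laplacian of that edge.*
- (d) *If $s,t\in T$ are joined by a walk with at most $j$ distinct edges, each of weight at least $w$, then $wB_{st}\preceq jS$.*
- (e) $\sum_{s,t\in T}d(s)p(s,t)B_{st}=2S$.

*Proof.* Parts (a) and (c) follow from the formula for $S$. For (b), let $h$ be the harmonic extension of $f_T$. Then $(f-h)^\top Lh=0$, so $\|f\|_L\ge\|h\|_L$. For (d), Cauchy–Schwarz along a path inside the walk gives $w(h(s)-h(t))^2\le j\|h\|_L^2$, and we apply (a). For (e), part (a) gives
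$$(Sh_T)(s)=(Lh)(s)=d(s)\sum_t p(s,t)\,\bigl(h(s)-h(t)\bigr).$$
Thus the symmetric matrix $S$ is the Laplacian with weights $d(s)p(s,t)$. The sum in (e) counts each pair twice. ∎

**Solvers and Edge Sparsifiers.**

**Theorem 2.2 ([ST14]).** *Let $M$ be a Laplacian or a principal submatrix of one, with polynomially bounded weights and at most $j$ rows and nonzero entries. Given $r$ and $\delta$, one can find $\tilde z$ with $\|\tilde z-M^\dagger r\|_M\le\delta\|M^\dagger r\|_M$ in expected time $\tilde O(j\log(1/\delta))$.*

If $M\approx_\delta S$ and $\delta\le1/3$, the nonzero eigenvalues of $S^{1/2}M^\dagger S^{1/2}$ lie between $1/(1+\delta)$ and $1/(1-\delta)$. So both $\tilde z-M^\dagger r$ and $M^\dagger r-S^\dagger r$ have $S$-norm at most $\frac{\delta}{1-\delta}\|S^\dagger r\|_S$, and
$$\|\tilde z-S^\dagger r\|_S\le3\delta\,\|S^\dagger r\|_S. \tag{1}$$

**Theorem 2.3 ([ADKKP16, Theorem 4.1]).** *Let $H$ be a $j$-vertex graph with polynomially bounded weights, undergoing edge insertions and deletions chosen by an oblivious adversary. One can explicitly maintain a graph $\tilde H$ with $\tilde O(j\delta^{-2})$ edges and polynomially bounded weights such that $L_{\tilde H}\approx_\delta L_H$ with high probability. The expected amortized update time is $\tilde O(\delta^{-2})$.*

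**Concentration.**

**Theorem 2.4 ([Tro12, Theorem 1.1], normalized).** *Let $Y_i$ be independent random positive semidefinite matrices of dimension at most $n$. Suppose $\sum_i\mathbb EY_i=M$ and always $Y_i\preceq\alpha M$. For $\delta\in(0,1)$, we have $\sum_iY_i\approx_\delta M$ except with probability $2ne^{-\delta^2/(3\alpha)}$.*

We need to allow rare large terms.

**Corollary 2.5.** *Let $\rho,\ell\ge1$ and $\delta\le1/2$. Let $(Y_i,a_i)$ be independent pairs with $a_i\ge0$, $0\preceq Y_i\preceq a_iS$ and $\sum_i\mathbb EY_i=2\rho S$. Suppose*
$$\eta:=\sum_i\mathbb E\bigl[a_i\mathbf 1(a_i>\ell)\bigr]\le\delta.$$
*Then $\frac1{2\rho}\sum_iY_i\approx_{2\delta}S$ except with probability $\eta+2ne^{-\delta^2\rho/(3\ell)}$.*

*Proof.* Put $Y_i'=Y_i\mathbf 1(a_i\le\ell)$. Except with probability $\eta$, we have $Y_i'=Y_i$ for all $i$. The matrix $M=\sum_i\mathbb EY_i'$ lies between $(2\rho-\eta)S\succeq2\rho(1-\delta)S$ and $2\rho S$. Hence $Y_i'\preceq(\ell/\rho)M$, and Theorem 2.4 applies. ∎

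## 3 Overview

By Fact 2.1(e), we can estimate $S$ by starting $\rho\, d(s)$ walks at each terminal $s$ and recording where they next meet $T$. The difficulty is that future terminals are unknown. However, the walks from the initial terminals already pass through *every* vertex $v$ exactly $\rho\,d(v)$ times in expectation. When $v$ becomes a terminal, cutting the existing walks at $v$ supplies the walks it needs.

An entire walk contributes at most its length times $S$, wherever it is cut. So $\rho$ only has to exceed the walk length by a factor $\tilde O(\epsilon^{-2})$. Terminals spaced $1/\beta$ apart on an Euler tour make this length $\tilde O(\beta^{-2})$.

For the solver, we store a vector $y$ that satisfies the equations at all non-terminals. Updates change only the equations at terminals, so the residual $b-Ly$ stays supported on $T$. Thus the correction to $y$ can be found on the Schur complement. We take $y$ to be zero on the terminals present when it is computed. It is then nonzero on few current terminals, which keeps the correction no larger than a constant times the true solution.

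## 4 Dynamic Schur Complement

### 4.1 Unweighted Graphs

Let $G_0$ be the initial graph and let $k=\lceil1/\beta\rceil$. In each component, use depth-first search to find a closed walk $v_0,v_1,\dots$ that traverses every edge once in each direction. *Mark* the vertices $v_0,v_k,v_{2k},\dots$, and call $v_0$ the *root*. An isolated vertex is its own root. Apart from roots, there are at most $2\beta m$ marks.

For a walk in $G_0$ from any non-isolated vertex, let $\tau\ge1$ be the first positive time at which it is at a mark.

**Lemma 4.1.** *For every constant $c>0$ there is $\ell=O(\beta^{-2}\log N)$ such that $\mathbb E[\tau\mathbf 1(\tau>\ell)]\le N^{-c}$ for every starting vertex. In particular, $\mathbb E\tau\le2\ell$.*

*Proof.* Let $f$ vanish on the marks. Cut the tours into blocks of at most $k$ steps, each beginning at a mark. Let $\mathcal E$ be the sum of the squared increments of $f$ along one block. By Cauchy–Schwarz, $f^2\le i\mathcal E$ at the vertex $i$ steps into the block. So the sum of $f^2$ over the starting points of the block's steps is at most $k^2\mathcal E/2$. Each vertex $v$ starts $d(v)$ steps of its tour, and each edge is used twice. Summing over blocks gives
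$$f^\top Df\le k^2f^\top Lf. \tag{2}$$

Let $M$ be the restriction of $D^{-1/2}AD^{-1/2}$ to the unmarked vertices. By (2), its largest eigenvalue is at most $1-k^{-2}$. Since $M$ is symmetric with nonnegative entries, this also bounds its norm. A walk from an unmarked vertex $u$ therefore avoids the marks for $t$ steps with probability
$$d(u)^{-1/2}\,\mathbf 1_u^\top M^tD^{1/2}\mathbf 1\le\sqrt{2m}\,e^{-t/k^2}.$$
Conditioning on the first step gives $\Pr[\tau\ge t]\le\sqrt{2m}\,e^{-(t-2)/k^2}$. Multiply by $t$ and sum over $t>\ell=\lceil Ck^2\log N\rceil$, for a large constant $C$. ∎

Put $\delta=\epsilon/4$ and $\rho=\lceil C'\ell\delta^{-2}\log N\rceil=\tilde O(\beta^{-2}\epsilon^{-2})$, for a large constant $C'$. The terminal set $T$ consists of the marks, the set $T'$, and every vertex named by an operation so far. Thus every updated edge lies inside $T$. The construction is as follows.

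> **Sampling.** From each mark $s$, run $\rho\,d(s)$ independent walks in $G_0$, each until time $\tau$. Call them *excursions*.
>
> **The graph $H$.** Cut the excursions into *pieces* at all their visits to $T$. Discard each piece that consists of a deleted edge. For every other piece, join its two ends by an edge of weight $1/(2\rho)$. Add the inserted edges that are still present, with weight $1$.

**Lemma 4.2.** *In expectation, the excursions leave each vertex $v$ exactly $\rho\,d(v)$ times and traverse each edge exactly $2\rho$ times.*

*Proof.* Ignore isolated vertices, and write the expected number of departures from $v$ as $d(v)g(v)$. It is finite by Lemma 4.1. At marks, $g=\rho$. At any other vertex, departures equal arrivals, so $d(v)g(v)=\sum_{uv\in E}g(u)$. Thus $g$ is the harmonic extension of the constant $\rho$, and $g\equiv\rho$. An edge $uv$ is traversed $g(u)+g(v)$ times in expectation. ∎

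**Lemma 4.3.** *At any fixed time, $L_H\approx_{2\delta}\mathrm{SC}(G,T)$ with high probability.*

*Proof.* The adversary is oblivious, so $G$ and $T$ are independent of the excursions. Let $G^-$ be $G_0$ without the deleted edges, and let $S=\mathrm{SC}(G^-,T)$. For excursion $i$, let $a_i$ be its length. Let $Y_i$ be the sum of $B_{st}$ over its retained pieces, where $s,t$ are the ends of the piece.

Every departure from a terminal $s$ begins a piece. Since all marks are terminals, the excursion cannot stop before it next meets $T$. By the Markov property and Lemma 4.2, the expected number of pieces from $s$ to $t$ is $\rho\,d(s)p(s,t)$, with $d$ and $p$ taken in $G_0$. By Fact 2.1(e), all pieces together contribute $2\rho\,\mathrm{SC}(G_0,T)$ in expectation.

Each traversal of a deleted edge $uv$ is a piece by itself, because $u,v\in T$. Discarding these pieces removes $2\rho B_{uv}$ in expectation. By Fact 2.1(c),
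$$\sum_i\mathbb EY_i=2\rho S.$$

The retained pieces are walks in $G^-$. Summing Fact 2.1(d) over the pieces of one excursion gives $Y_i\preceq a_iS$. There are at most $2m\rho$ excursions, so Lemma 4.1 gives $\eta\le2m\rho N^{-c}$ in Corollary 2.5. Taking $c$ large, we get $\frac1{2\rho}\sum_iY_i\approx_{2\delta}S$ with high probability. Adding the inserted edges to both sides preserves this relation. ∎

*Proof of Lemma 1.1.* Store each excursion as an array, with its cut positions in a balanced search tree. For each vertex and each edge of $G_0$, store a list of its occurrences in the excursions.

When a vertex becomes a terminal, cut at each of its occurrences. Each cut replaces one piece by two and takes $\tilde O(1)$ time. To insert or delete an edge, first make its ends terminals. If it is an edge of $G_0$, discard the pieces that traverse it. Otherwise, add or remove it directly in $H$. A reinserted edge counts as new.

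Each position is cut at most once, and each step is discarded at most once. The expected total length of the excursions is at most $2m\rho$ by Lemma 4.2. So $H$ undergoes $O(m\rho)$ changes in expectation, including its construction.

If $G_0$ has many components, it has too many roots to report. Call a root *idle* if it is outside $T'$, has not been named, and is the only terminal in its component of $G_0$. An idle root is isolated in both $H$ and $\mathrm{SC}(G,T)$, so we omit it from the output until it stops being idle. Every other root is in $T'$, has been named, or can be charged to another terminal in its component. This leaves $O(\beta m)$ terminals.

Finally, merge parallel edges of $H$ and pass its changes to Theorem 2.3, using independent randomness. A weight change is a deletion followed by an insertion. The weights are multiples of $1/(2\rho)$ and are polynomially bounded with high probability; we may abort otherwise. The output $\tilde H$ has the required size and accuracy. The expected total time is $\tilde O(m\rho\delta^{-2})=\tilde O(m\beta^{-2}\epsilon^{-4})$. ∎

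### 4.2 All-Pairs Effective Resistance

*Proof of Theorem 1.3.* Run Lemma 1.1 with accuracy $\epsilon/3$, rebuilding after every $\lceil\beta m\rceil$ operations. For a query $(s,t)$, make $s$ and $t$ terminals. If they are disconnected in $\tilde H$, return $\infty$.

Otherwise $x=L^\dagger\chi_{st}$ is harmonic off $T$. With $S=\mathrm{SC}(G,T)$, we get $Sx_T=\chi_{st}$, and the resistance is $\chi_{st}^\top x_T=\|x_T\|_S^2$. Apply Theorem 2.2 to $L_{\tilde H}$ and $\chi_{st}$ with accuracy $\epsilon/3$, and return $\chi_{st}^\top\tilde z$. By (1), the error is $|x_T^\top S(\tilde z-x_T)|\le\epsilon\|x_T\|_S^2$.

The amortized time is $\tilde O(\beta^{-3}\epsilon^{-4}+\beta m\epsilon^{-2})$. Take $\beta=m^{-1/4}$. ∎

### 4.3 Weighted Graphs

Heavy edges can trap a walk for a long time. For this extension we follow [DGGP19] in using random marks, two-sided walks and a simulation of first visits only. The change is to generate each walk from its lightest edge, so that the walk's total resistance plays no role.

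**Lemma 4.4.** *For polynomially bounded weights, Lemma 1.1 holds with expected total time $\tilde O(m\beta^{-4}\epsilon^{-4})$.*

*Proof.* Let $\deg(v)$ count the edges at $v$. Mark each $v$ independently with probability $\min(1,\beta\deg(v))$, and redraw until there are at most $4\beta m$ marks. By Markov's inequality, this conditioning at most doubles any probability. Also mark one root per component. Define $T$, $G^-$, $S$ and idle roots as before.

Order the edges by weight, breaking ties arbitrarily. For each edge $e$ and each of its two orientations $(u,v)$, draw $\rho$ independent samples. A sample consists of two independent walks in $G_0$:

- a walk from $u$, killed if it chooses $e$ or an earlier edge;
- a walk from $v$, killed if it chooses an edge earlier than $e$.

Each walk stops at its first mark, possibly at time zero. If both reach $T$ alive, first at $s$ and $t$, put $Y=w_eB_{st}$. Otherwise, or if $e$ has been deleted, put $Y=0$. The graph $H$ has Laplacian $\frac1{2\rho}\sum Y$ plus that of the inserted edges.

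*Expectation.* Consider a walk $\omega=(u_0,e_1,\dots,e_j,u_j)$ with $j\ge1$, whose ends are terminals and whose interior vertices are not. It arises from a sample in exactly one way: split it at the first traversal of its earliest edge $e_i$, and reverse the first part. The probability of this outcome, multiplied by $w_{e_i}$, is
$$\frac{w_{e_1}\cdots w_{e_j}}{d(u_1)\cdots d(u_{j-1})}=d(u_0)\Pr[\text{a walk from }u_0\text{ follows }\omega].$$
By Fact 2.1(e), the expected sum before discarding deleted edges is $2\rho\,\mathrm{SC}(G_0,T)$. The samples of a deleted edge $e=uv$ account for exactly $2\rho w_eB_{uv}$. Hence $\sum\mathbb EY=2\rho S$.

*Concentration.* The *volume* of a walk is the sum of $\deg$ over the distinct unmarked vertices it visits. To bound it, expose the walk before the marks. The volume can exceed $t$ only if the shortest prefix whose vertices have total degree above $t$ is entirely unmarked. This has probability at most $2e^{-\beta t}$.

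Let $a$ be one plus the sum of the two volumes in a sample. The joined walk has at most $a$ distinct edges, all of weight at least $w_e$. If $Y\ne0$, it lies in $G^-$. So $Y\preceq aS$ by Fact 2.1(d). Take $\ell=\Theta(\beta^{-1}\log N)$ and $\rho=\Theta(\ell\delta^{-2}\log N)$ with large constants. By the tail bound and Markov's inequality, with high probability the marks are such that $\eta\le N^{-c}$. Given the marks, the samples are independent, so Corollary 2.5 gives $L_H\approx_{2\delta}\mathrm{SC}(G,T)$.

*Time.* For each walk we need only its list of vertices in order of first visit. Let $Q$ be the substochastic transition matrix of the killed walk. Suppose the list so far is a set $U$ of unmarked vertices, with last entry $u$. The next entry is $z\notin U$ with probability
$$\mathbf 1_u^\top(I-Q_{UU})^{-1}Q_{U,z},$$
and with the remaining probability the walk is killed first. The inverse exists because the component contains a mark. The block inverse formula updates it in $O(|U|^2)$ time when $U$ grows. Thus a sample costs $O(a^3)$, which is $O(\beta^{-3})$ in expectation.

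The first terminal on a list can only move toward the front. Each sample therefore changes $H$ at most $O(a)$ times, and occurrence lists locate these changes. With Theorem 2.3, the expected total time is $\tilde O(m\rho(\beta^{-3}+\beta^{-1}\epsilon^{-2}))$, which is within the stated bound. ∎

The proof of Theorem 1.3 now gives $\tilde O(\beta^{-5}\epsilon^{-4}+\beta m\epsilon^{-2})$ time for weighted resistances. This is $\tilde O(m^{5/6}\epsilon^{-4})$ at $\beta=m^{-1/6}$. As in [DGGP19], we may also apply Theorem 2.3 to $G$ first. Then $m=\tilde O(n\epsilon^{-2})$, and each update becomes $\tilde O(\epsilon^{-2})$ amortized updates. Taking $\beta=n^{-1/6}$ gives $\tilde O(n^{5/6}\epsilon^{-6})$.

## 5 Dynamic Laplacian Solver

Let $\Delta=O(1)$ bound the degrees, and take $m=\Delta n$. Since $L\preceq2\Delta I$, every vector $f$ satisfies
$$\|f\|_L\le\sqrt{2\Delta}\,\|f\|_2,\qquad\|Lf\|_2\le\sqrt{2\Delta}\,\|f\|_L. \tag{3}$$
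Put $\beta=n^{-1/6}$ and $K=\lceil\beta n\rceil$, and take $\ell$ from Lemma 4.1. Then $K/\ell^2=\tilde\Omega(n^{1/6})$. We may assume $n$ exceeds a large constant.

**Phases.** A phase consists of $\Theta(K)$ operations, few enough that they name at most $K$ vertices. At its start, let $T'$ be the $2K$ vertices with the largest values of $|b|$, and let $\theta$ be the least of these values. Build the data structure of Section 4.1. Every vertex named by an operation, including Change and Solve, is made a terminal. In the analysis, $T$ includes the idle roots.

A non-terminal has the same edges and the same demand as at the start of the phase. Also, at least $K$ of the $2K$ largest demands remain unchanged. So throughout the phase,
$$|b(v)|\le\theta\quad(v\notin T),\qquad\|b\|_2\ge\theta\sqrt K. \tag{4}$$

**Epochs.** Split each phase into epochs of $\Theta(K/\ell^2)$ operations, each naming at most $K/\ell^2$ vertices. At the start of an epoch, compute and store
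$$y_T=0,\qquad y_F=L_{FF}^{-1}b_F.$$
The vector $y$ stays fixed during the epoch. For now we take it to be exact.

**Lemma 5.1.** *At any time, let $x=L^\dagger b$, $z=x-y$, $r=b-Ly$ and $S=\mathrm{SC}(G,T)$. Then $z$ is harmonic off $T$, and*
$$Sz_T=r_T,\qquad\|z_T\|_S\le(1+4\Delta)\|x\|_L.$$

*Proof.* The equation $(Ly)(v)=b(v)$ at a current non-terminal held when $y$ was computed, and neither side has changed. So $Lz=r$ vanishes off $T$, and Fact 2.1(a) gives $Sz_T=r_T$.

When $y$ was computed, its value at each non-terminal $v$ was $b(v)/d(v)$ plus its average over the neighbors of $v$. Hence $y(v)$ is the expected sum of $b/d$ along a walk from $v$, stopped just before it reaches a terminal of that time. This walk is distributed as in $G_0$, and all marks are terminals. By (4) and Lemma 4.1, $\|y\|_\infty\le2\ell\theta$.

At most $K/\ell^2$ terminals have been added since then, and $y$ vanishes on the others. By (4) and (3),
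$$\|y_T\|_2\le2\theta\sqrt K\le2\|b\|_2\le2\sqrt{2\Delta}\,\|x\|_L.$$
Now apply Fact 2.1(b) to $x$, and to $y_T$ padded with zeros:
$$\|z_T\|_S\le\|x_T\|_S+\|y_T\|_S\le\|x\|_L+\sqrt{2\Delta}\,\|y_T\|_2\le(1+4\Delta)\|x\|_L.\qquad∎$$

*Proof of Theorem 1.2.* Maintain $\tilde H$ with accuracy $\epsilon'=\epsilon/(6(1+4\Delta)^2)$. At a query, compute $r_T$ directly from its definition. Idle roots can be skipped: $r$ vanishes off $T$ and sums to zero on each component, so it is zero at them. Since degrees are bounded, this takes $O(\beta n)$ time.

Apply Theorem 2.2 to $L_{\tilde H}$ and $r_T$ with accuracy $\epsilon'$, and set $\tilde z=0$ at idle roots. By (1) and Lemma 5.1,
$$\|\tilde z-z_T\|_S\le3\epsilon'\|z_T\|_S. \tag{5}$$

*Solve.* Define $\tilde x$ as $y$ plus the harmonic extension of $\tilde z$. Each requested vertex $u$ is a terminal, so we return $y(u)+\tilde z(u)$ without computing the extension. The vector $\tilde x-x$ is harmonic off $T$. By Fact 2.1(a), (5) and Lemma 5.1,
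$$\|\tilde x-x\|_L=\|\tilde z-z_T\|_S\le\tfrac\epsilon2\|x\|_L.$$

*Energy.* Since $b^\top z=x^\top Lz=x^\top r$, we have
$$b^\top L^\dagger b=b^\top y+(y_T+z_T)^\top r_T.$$
Maintain $b^\top y$ in constant time per Change, and return this expression with $\tilde z$ in place of $z_T$. The error is
$$|(\tilde z-z_T)^\top Sz_T|\le3\epsilon'\|z_T\|_S^2\le\tfrac\epsilon2\|x\|_L^2.$$

*Computing $y$.* We actually obtain $y$ from Theorem 2.2 with accuracy $n^{-c}$, in $\tilde O(n)$ time. The eigenvalues of $L_{FF}$ lie in $[k^{-2},2\Delta]$ by (2). Also $\|y\|_2\le2\ell\theta\sqrt n$, and $\theta=O(\|x\|_L)$ at every time in the phase by (3) and (4). So the computed $y$ and $r_T$ have Euclidean error at most $n^{O(1)-c}\|x\|_L$.

Subtract from the computed $r_T$ its mean on each component of $\tilde H$. This projects it onto the range of $S$ and does not increase its error. A vector $f$ in that range sums to zero on each component, so Fact 2.1(d) gives $f(s)^2\le n\|f\|_S^2$ for every $s$. Thus the nonzero eigenvalues of $S$ are at least $n^{-2}$. Both relative errors above therefore grow by at most $n^{O(1)-c}$, which is below $\epsilon/2$ for a large constant $c$.

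*Running time.* A phase costs $\tilde O(n\beta^{-2}\epsilon^{-4})$ and has $\Theta(\beta n)$ operations. An epoch costs $\tilde O(n)$ and has $\tilde\Omega(\beta^5n)$ operations. A query costs $\tilde O(\beta n\epsilon^{-2})$. The expected amortized time is
$$\tilde O\bigl(\beta^{-3}\epsilon^{-4}+\beta^{-5}+\beta n\epsilon^{-2}\bigr)=\tilde O\bigl(n^{1/2}\epsilon^{-4}+n^{5/6}\epsilon^{-2}\bigr),$$
which is within the claimed bound. ∎
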